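\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KL}{\operatorname{KL}}

\title{Sharp slow mixing for colourings of regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular bipartite graph with $N$ vertices and bipartite
expansion $\delta$. Galvin proved that Markov chains for sampling uniform
$3$-colourings of $G$ need time $\exp(\Omega(\delta N/\log d))$ to mix, provided
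that $\delta\ge C\log^3d/d$, that $G$ satisfies a further local condition, and
that each step recolours at most about $0.22N$ vertices. We prove the bound
$\exp(\Omega(\delta N))$ for every fixed number $q\ge3$ of colours, assuming only
$\delta\ge C/d$. Each step may recolour $\rho N$ vertices, for any fixed
$\rho<1/\lceil q/2\rceil$. For $q=3$, the order of the exponent, the order of the
expansion threshold and the constant $1/2$ are all best possible. In particular,
Glauber dynamics for $3$-colourings of the $d$-dimensional hypercube has mixing
time $\exp(\Theta(2^d/\sqrt d))$. The lower bound extends to weighted graph
homomorphisms. On the torus $\Z_m^n$ with $m$ even and fixed, it improves the
bound $\exp(\Omega(m^n/n^2))$ of Jenssen and Keevash to
$\exp(\Omega(m^n/\sqrt n))$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple $d$-regular bipartite graph, $d\ge2$, with vertex
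set $V$ and classes $\cE,\cO$. We put $N=|V|$ and $M=N/2$, so that $M\ge d$.
Logarithms are natural, and $\|\cdot\|$ is total variation distance.

Write $\Gamma(S)$ for the neighbourhood of $S$. If $S$ is a subset of a class
$U\in\{\cE,\cO\}$, put $t(S)=|\Gamma(S)|-|S|$. By regularity,
\begin{equation}\label{eq:t}
d\,t(S)=\text{the number of edges between $\Gamma(S)$ and $U\setminus S$.}
\end{equation}
The \emph{bipartite expansion} of $G$ is
\[
\delta=\delta(G)=\min_S\frac{t(S)}{\min\{|S|,M-|S|\}},
\]
where $S$ ranges over the nonempty proper subsets of either class. Taking
$|S|=M-1$ shows that $\delta\le1$. Galvin \cite{G} uses a slightly different
normalisation $\delta_0$, which satisfies $\delta_0\le\delta\le2\delta_0$
(Lemma~\ref{lem:compare}).

A Markov chain on colourings of $G$ is \emph{$\rho$-local} if each step changes
the colours of at most $\rho N$ vertices. A chain with transition matrix $P$ and
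stationary distribution $\pi$ has \emph{mixing time}
\[
\tau=\min\{s:\ \max_x\|P^s(x,\cdot)-\pi\|\le 1/e\},
\]
with $\tau=\infty$ if there is no such $s$. \emph{Glauber dynamics} chooses a
uniform vertex and a uniform colour, and recolours the vertex if the result is a
proper colouring.

\subsection{Previous results}

Let $\ell(G)$ be the largest $\ell$ such that, for every edge $uv$, all
independent subsets of $\Gamma(u)\cup\Gamma(v)$ have size at most $2d-\ell$. Let
$H_2$ be the binary entropy function. Galvin \cite[Theorem 1.1]{G} proved the
following. Suppose that $H_2(\rho)+\rho<1$ (roughly $\rho<0.227$), that $d$ is
large, and that
\[
\delta\ge C\max\Big\{\frac{\log^3d}{d},\ \frac{\log d}{\ell(G)}\Big\}.
\]
Then every ergodic $\rho$-local chain on proper $3$-colourings with uniform
stationary distribution has $\tau\ge\exp(c\delta N/\log d)$. Galvin expected the
condition involving $\ell(G)$ to be unnecessary, and left the case of more than
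three colours open. I know of no later improvement for general graphs with such
weak expansion. The hypercube $Q_d$ satisfies
\begin{equation}\label{eq:cube}
\delta(Q_d)\ge\delta_0(Q_d)=\Omega(1/\sqrt d)
\end{equation}
(see \cite[Lemma 1.3]{KS} and \cite{G}), so there Galvin's bound is
$\exp(\Omega(2^d/(\sqrt d\log d)))$.

For the torus $\Z_m^n$ with $m$ even and fixed ($m=2$ is the hypercube), Jenssen
and Keevash \cite{JK} treated all $q$, and more generally weighted
homomorphisms, strengthening work of Engbers and Galvin \cite{EG}. They proved
that $\tau\ge\exp(\Omega(m^n/n^2))$ for $\rho$-local chains, for some $\rho>0$.

For independent sets, slow mixing under weak expansion is due to Galvin and
Tetali \cite{GTslow}, with refinements in \cite{JMP}. Park \cite{Park} showed
that $Q_d$ has $2^{(1-\Theta(1/\sqrt d))M}$ balanced independent sets, an
estimate with no logarithmic loss. Hadas and Peled \cite{HP} recently proved
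long-range order for the hard-core model on regular bipartite graphs in terms of
the edge Cheeger constant $\iota(G)$. At fixed fugacity their exponent has order
$\iota(G)N/d$, which is $N/d$ on the hypercube.

Some known results concern regimes that we do not address. These include
fugacities of order $(\log d)/d$ \cite{HP}, $3$-colourings of tori with large
side length \cite{GR,GKRS}, and random graphs with as many as order $d/\log d$
colours \cite{LV}.

\subsection{New results}

\begin{thm}\label{thm:col}
Fix $q\ge3$ and $0<\rho<1/\lceil q/2\rceil$. There are $C,c>0$, depending only
on $q$ and $\rho$, with the following property. If $\delta(G)\ge C/d$, then
every $\rho$-local Markov chain on the proper $q$-colourings of $G$ with uniform
stationary distribution satisfies
\[
\tau\ge\exp(c\,\delta N).
\]
\end{thm}

This removes the condition on $\ell(G)$, the factor $\log^3d$ in the hypothesis
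and the factor $\log d$ in the conclusion. It covers every $q\ge 3$, and for
$q=3$ it extends the range of $\rho$ to $\rho<1/2$. The next theorem shows that,
for $q=3$, the exponent, the expansion threshold and the range of $\rho$ are
sharp.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Glauber dynamics for proper $3$-colourings of $Q_d$ has mixing time
$\exp(\Theta(2^d/\sqrt d))$ as $d\to\infty$.
\item[(b)] There is an absolute constant $c_0>0$ such that for all $q,d\ge3$
there are arbitrarily large $d$-regular bipartite graphs with $\delta\ge c_0/d$
and the following property. Some chain on their proper $q$-colourings has
uniform stationary distribution, recolours at most $50d$ vertices per step, and
has mixing time $O(N\log N)$.
\item[(c)] Let $\rho>1/2$ and let $d$ be large. The graph $K_{d,d}$, which has
$\delta=1$, admits a $\rho$-local chain on its proper $3$-colourings with
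uniform stationary distribution and mixing time $O(1)$.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:col} for general weighted homomorphisms. Let $H$ be a
graph on the colour set $[q]$, with loops allowed and with at least one edge.
Let $\lambda$ be a strictly positive probability vector on $[q]$. Define a
probability measure on the set $\Hom(G,H)$ of homomorphisms by
\[
\mu(f)=\frac1Z\prod_{v\in V}\lambda(f(v)).
\]
This covers uniform proper colourings ($H=K_q$, $\lambda$ uniform), the
hard-core model and the Widom--Rowlinson model.

A \emph{pattern} is an ordered pair $(A,B)$ of nonempty sets of colours such
that every colour of $A$ is adjacent to every colour of $B$. Let $\eta$ be the
maximum of $\lambda(A)\lambda(B)$ over patterns, and call the maximisers
\emph{dominant}. A homomorphism $f$ is \emph{pure} for $(A,B)$ if
$f(\cE)\subseteq A$ and $f(\cO)\subseteq B$.

Write $\lambda_A=\lambda(\,\cdot\mid A)$. For a dominant pattern $(A,B)$, the
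\emph{phase} $\Phi_\xi(A,B)$ consists of those $f\in\Hom(G,H)$ such that, for
every colour $i$,
\[
\Big|\frac{|f^{-1}(i)\cap\cE|}{M}-\lambda_A(i)\Big|\le\xi
\qquad\text{and}\qquad
\Big|\frac{|f^{-1}(i)\cap\cO|}{M}-\lambda_B(i)\Big|\le\xi .
\]
Let $\Phi_\xi^0$ be the set of homomorphisms that lie in no phase. If there are
at least two dominant patterns, put
\[
\rho_H=\min\tfrac12\big(\|\lambda_A-\lambda_{A'}\|+\|\lambda_B-\lambda_{B'}\|\big)>0,
\]
the minimum being over distinct dominant patterns $(A,B)$ and $(A',B')$.

\begin{thm}\label{thm:hom}
Fix $(H,\lambda)$.
\begin{enumerate}
\item[(a)] For every $0<\xi\le1/2$ there are $C,c>0$ such that
$\delta(G)\ge C/d$ implies $\mu(\Phi^0_\xi)\le\exp(-c\delta N)$.
\item[(b)] Suppose there are at least two dominant patterns, and let
$0<\rho<\rho_H$. There are $C,c>0$ with the following property. Let
$\delta(G)\ge C/d$, and let $\Omega\subseteq\Hom(G,H)$ contain all pure
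homomorphisms of two distinct dominant patterns. Then every $\rho$-local chain
on $\Omega$ with stationary distribution $\mu(\,\cdot\mid\Omega)$ has
$\tau\ge\exp(c\delta N)$.
\end{enumerate}
\end{thm}

The freedom to choose $\Omega$ is useful because Glauber dynamics need not be
irreducible. For $q\ge3$, all pure colourings lie in the communicating class of
the $2$-colourings, and part (b) shows that the dynamics is slow even within
that class.

\begin{cor}\label{cor:torus}
Fix an even $m\ge2$, and fix $H,\lambda,\rho$ as in Theorem~\ref{thm:hom}(b).
For $G=\Z_m^n$ and $n\to\infty$, every chain as in that theorem has
$\tau\ge\exp(\Omega(m^n/\sqrt n))$.
\end{cor}

The lower bounds all follow from an estimate that needs no expansion. The
\emph{list} of a vertex $v$ under $f$ is
\[
L(v)=\{i\in[q]:\ i\text{ is adjacent in $H$ to }f(u)\text{ for all }u\in\Gamma(v)\}.
\]
Call an edge $uv$ \emph{ideal} if $(L(u),L(v))$ is a dominant pattern; this does
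not depend on the order of $u$ and $v$. Let $X$ be the number of non-ideal
edges. For a colour $i$ and a class $U$, let $S_{i,U}=\{u\in U:i\in L(u)\}$. Put
$p=\min_i\lambda(i)$.

\begin{thm}\label{thm:moment}
There is $K=K(H,\lambda)>0$ such that, for every $d$-regular bipartite graph
$G$, every colour $i$ and each class $U$,
\[
\E_\mu\exp\Big(\frac{X}{Kd}\Big)\le e^{M/d}
\qquad\text{and}\qquad
\E_\mu\exp\Big(\frac{p\,t(S_{i,U})}{K}\Big)\le e^{M/d}.
\]
\end{thm}

\subsection{Method}

We do not use graph containers. The entropy argument of Kahn \cite{Kahn} and of
Galvin and Tetali \cite{GThom} determines $\log Z$ to within $O(N/d)$. We apply
it only on a random set containing a proportion $1-\eps$ of the vertices, where
$\eps$ is a small constant. The remaining vertices then have nearly their true
lists, and this saves entropy of order $\eps X/d$. A list can be wrong if some
colour is rare in the neighbourhood. These errors cost $O(\eps^2X/d)$, plus a
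term controlled by the conditional independence of one class given the other.

Ideal edges are a variant of a notion used by Engbers and Galvin \cite{EG},
following Kahn. Random exposure in entropy proofs goes back at least to
Radhakrishnan \cite{Rad}. Hadas and Peled \cite{HP} also bound the free energy
of an arbitrary measure by an interface energy, using sparse exposure.

\section{Proof of Theorem~\ref{thm:moment}}

Put $b=\max\{1,\log(1/p)\}$ and $h=\log(1/\eta)$, so that $0\le h\le2b$. Choose
$0<\gamma\le1$ such that every non-dominant pattern has
$\lambda(A)\lambda(B)\le e^{-\gamma}\eta$. Set
\[
\eps=\frac{\gamma}{4bq}\le\frac14 .
\]

Write $f_T$ for the restriction of $f$ to $T\subseteq V$. Let $L_T(v)$ be the
set of colours adjacent to $f(u)$ for all $u\in\Gamma(v)\cap T$, and put
\[
\ell_T(v)=-\log\lambda(L_T(v)).
\]
Thus $L_V(v)=L(v)$. Since $f(v)\in L_T(v)$, we have $0\le\ell_T(v)\le b$. Define
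\begin{gather*}
n_{v,i}=|\{u\in\Gamma(v):f(u)=i\}|,\qquad
a_{v,i}=|\{u\in\Gamma(v):i\in L(u)\}|,\\
Y=\sum_{v\in V}\sum_{i\in[q]}a_{v,i}\,2^{-n_{v,i}}.
\end{gather*}

We use two observations repeatedly.
\begin{enumerate}
\item[(I)] Under $\mu$, given the colours on one class, the colours $f(u)$ on
the other class are independent with laws $\lambda_{L(u)}$. In particular, each
colour in $L(u)$ has conditional probability at least $p$.
\item[(II)] If $n_{v,i}\ge1$ and $uv$ is ideal, then $i\in L(u)$. Indeed, $i$ is
adjacent to every colour in $L(v)$, so $(L(u)\cup\{i\},L(v))$ is a pattern, and
a dominant pattern cannot be enlarged.
\end{enumerate}

We also use the Gibbs variational principle. For probability measures $\nu$ and
$\sigma$ on a finite set and a real function $F$,
\begin{equation}\label{eq:var}
\E_\nu F\le\KL(\nu\,\|\,\sigma)+\log\E_\sigma e^F,
\end{equation}
with equality when $\nu$ is proportional to $e^F\sigma$. Here $\KL$ is relative
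entropy.

For the rest of this section, $\nu$ is an arbitrary probability measure on
$\Hom(G,H)$, and $\kappa=\KL(\nu\,\|\,\mu)$. We write $\E_T$ for expectation
over a random set $T\subseteq V$ that contains each vertex independently with
probability $1-\eps$, independently of $f$.

\begin{lemma}\label{lem:Y}
$\displaystyle \frac{\E_\nu Y}{d}\le\frac{16q}{p}\Big(\kappa+\frac Md\Big)$.
\end{lemma}

\begin{proof}
Fix a colour $i$ and a class $U$, and let
$Y_{i,U}=\sum_{v\in U}a_{v,i}2^{-n_{v,i}}$. Work under $\mu$ and condition on
$f_U$. For $v\in U$, the number $a=a_{v,i}$ is now fixed. By (I), $n=n_{v,i}$
stochastically dominates a binomial variable with parameters $a$ and $p$. The
Chernoff bound gives $\Pr(n<pa/2)\le e^{-pa/8}$.

Put $F_v=\exp(pa2^{-n}/8)$. We always have $F_v\le e^{pa/8}$. If $n\ge pa/2$,
then $F_v\le\exp(n2^{-n}/4)\le e^{1/8}$. Hence
\[
\E_\mu[F_v\mid f_U]\le1+e^{1/8}<e .
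\]
The function $F_v$ depends only on the colours on $\Gamma(v)$, so each of the
conditionally independent colours is used by exactly $d$ of these functions.
Finner's generalised H\"older inequality \cite{Finner} therefore gives
\[
\E_\mu\Big[\exp\Big(\frac{pY_{i,U}}{8d}\Big)\Bigm|f_U\Big]
=\E_\mu\Big[\prod_{v\in U}F_v^{1/d}\Bigm|f_U\Big]
\le\prod_{v\in U}\E_\mu[F_v\mid f_U]^{1/d}\le e^{M/d}.
\]
Averaging over $f_U$ and applying \eqref{eq:var}, we get
$p\,\E_\nu Y_{i,U}/(8d)\le\kappa+M/d$. Now sum over the $2q$ pairs $(i,U)$.
\end{proof}

\begin{lemma}\label{lem:lists}
For every fixed $f\in\Hom(G,H)$,
\[
\sum_{v\in V}\E_T\,\ell_T(v)\ge Mh+\frac{\gamma X}{2d}-\frac{4bY}{d}.
\]
\end{lemma}

\begin{proof}
Call an edge $uv$ a \emph{conflict} if $(L(u),L(v))$ is not a pattern. In that
case there are non-adjacent colours $i\in L(u)$ and $j\in L(v)$. Since $j$ is
adjacent to every colour on $\Gamma(v)$, we have $n_{v,i}=0$. So $u$ contributes
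$1$ to the term $a_{v,i}2^{-n_{v,i}}$ of $Y$. Hence there are at most $Y$
conflicts.

Every edge satisfies
\[
\ell_V(u)+\ell_V(v)\ge h+\gamma\one\{uv\text{ is non-ideal}\}
-(h+\gamma)\one\{uv\text{ is a conflict}\}.
\]
Summing over the $dM$ edges and using $h+\gamma\le3b$ gives
\begin{equation}\label{eq:true}
d\sum_v\ell_V(v)\ge dMh+\gamma X-3bY .
\end{equation}

We have $L_T(v)=L(v)$ unless some colour appears on $\Gamma(v)$ but not on
$\Gamma(v)\cap T$. Since $\eps^n\le2\eps2^{-n}$ for $n\ge1$,
\begin{equation}\label{eq:rare}
\E_T\ell_T(v)\ge\ell_V(v)-2\eps b\sum_{i:\,n_{v,i}\ge1}2^{-n_{v,i}}.
\end{equation}
Let $x_v$ be the number of non-ideal edges at $v$. If $n_{v,i}\ge1$, then (II)
gives $d\le a_{v,i}+x_v$, and so
$d\,2^{-n_{v,i}}\le a_{v,i}2^{-n_{v,i}}+x_v/2$. As $\sum_vx_v=2X$,
\begin{equation}\label{eq:raresum}
d\sum_v\ \sum_{i:\,n_{v,i}\ge1}2^{-n_{v,i}}\le Y+qX .
\end{equation}
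Combining \eqref{eq:true}, \eqref{eq:rare} and \eqref{eq:raresum},
\[
d\sum_v\E_T\ell_T(v)\ge dMh+(\gamma-2\eps bq)X-(3+2\eps)bY .
\]
The lemma follows from the choice of $\eps$.
\end{proof}

Let $f$ have law $\nu$. For a deterministic set $S\subseteq V$, let $D(S)$ be
the relative entropy of the law of $f_S$ with respect to $\lambda^{\otimes S}$.
In terms of Shannon entropy,
\[
D(S)=-\operatorname{Ent}(f_S)+\sum_{u\in S}\E_\nu\log\frac1{\lambda(f(u))}.
\]
For disjoint sets $S$ and $S'$ we have
\begin{equation}\label{eq:chain}
D(S\cup S')\ge D(S)+\sum_{v\in S'}\E_\nu\ell_S(v).
\end{equation}
To see this, use
$\operatorname{Ent}(f_{S\cup S'})\le\operatorname{Ent}(f_S)+\sum_{v\in S'}\operatorname{Ent}(f(v)\mid f_S)$.
Given $f_S$, the law of $f(v)$ is supported on $L_S(v)$, so its relative entropy
with respect to $\lambda$ is at least $\ell_S(v)$.

\begin{lemma}\label{lem:shearer}
We have
\[
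\E_TD(T)\ge(1-\eps)Mh-\frac{2bqM}{d}.
\]
Moreover, as in \cite{GThom},
\begin{equation}\label{eq:Z}
\eta^M\le Z\le\eta^Me^{qM/d}.
\end{equation}
\end{lemma}

\begin{proof}
First we show that, for $S\subseteq\Gamma(v)$,
\begin{equation}\label{eq:star}
D(S)\ge|S|\big(h-\E_\nu\ell_S(v)\big)-q .
\end{equation}
This is trivial if $S$ is empty. Otherwise, for $x\in[q]^S$ let $x(S)$ be the
set of colours used by $x$, and put $F(x)=-|S|\log\lambda(x(S))$. Under
$\lambda^{\otimes S}$, the probability that $x(S)=A$ is at most
$\lambda(A)^{|S|}$. So $e^F$ has expectation at most $2^q$, and \eqref{eq:var}
gives $D(S)\ge\E_\nu F(f_S)-q$. The pair $(f(S),L_S(v))$ is a pattern, so
$-\log\lambda(f(S))\ge h-\ell_S(v)$. This proves \eqref{eq:star}.

Now fix $T\subseteq V$ and put $k_v=|T\cap\Gamma(v)|$. The sets
$T\cap\Gamma(v)$, $v\in\cO$, cover each element of $T\cap\cE$ exactly $d$ times.
By Shearer's inequality \cite{CGFS},
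\[
D(T\cap\cE)\ge\frac1d\sum_{v\in\cO}D(T\cap\Gamma(v)).
\]
Apply \eqref{eq:chain} with $S=T\cap\cE$ and $S'=T\cap\cO$, and then
\eqref{eq:star}. This gives
\begin{equation}\label{eq:DT}
D(T)\ge\sum_{v\in\cO}\E_\nu\Big[\frac{k_v}{d}\,h
+\Big(\one\{v\in T\}-\frac{k_v}{d}\Big)\ell_T(v)\Big]-\frac{qM}{d}.
\end{equation}
For $T=V$ and $\nu=\mu$, this reads $-\log Z\ge Mh-qM/d$, which is the upper
bound in \eqref{eq:Z}. The lower bound comes from the pure homomorphisms of one
dominant pattern.

It remains to average \eqref{eq:DT} over $T$. Fix $f$ and $v$. For
$u\in\Gamma(v)$, we have $\ell_{T\cup\{u\}}(v)=\ell_T(v)$ unless $T$ misses all
neighbours of $v$ with colour $f(u)$. Therefore
\begin{align*}
\E_T[k_v\ell_T(v)]
&=(1-\eps)\sum_{u\in\Gamma(v)}\E_T\,\ell_{T\cup\{u\}}(v)\\
&\le(1-\eps)d\,\E_T\ell_T(v)+b\sum_in_{v,i}\,\eps^{n_{v,i}}
\ \le\ (1-\eps)d\,\E_T\ell_T(v)+bq .
\end{align*}
The event $v\in T$ is independent of $\ell_T(v)$, so
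$\E_T[\one\{v\in T\}\ell_T(v)]=(1-\eps)\E_T\ell_T(v)$. Also
$\E_Tk_v=(1-\eps)d$. Thus each summand in \eqref{eq:DT} has average at least
$(1-\eps)h-bq/d$. Since $b\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Apply \eqref{eq:chain} with $S=T$ and $S'=V\setminus T$, and average over $T$.
Since the event $v\notin T$ is independent of $\ell_T(v)$,
\[
D(V)\ge\E_TD(T)+\eps\,\E_\nu\sum_{v\in V}\E_T\ell_T(v).
\]
By \eqref{eq:Z}, $\kappa=D(V)+\log Z\ge D(V)-Mh$. Lemmas~\ref{lem:lists}
and~\ref{lem:shearer} now give
\[
\kappa\ge\frac{\eps\gamma}{2}\,\frac{\E_\nu X}{d}
-4\eps b\,\frac{\E_\nu Y}{d}-\frac{2bqM}{d}.
\]
Using $4\eps b\le1/q$ and Lemma~\ref{lem:Y}, we obtain
\begin{equation}\label{eq:K}
\frac{\E_\nu X}{Kd}\le\kappa+\frac Md,
\qquad\text{where}\quad
K=\frac{2}{\eps\gamma}\Big(\frac{16}{p}+2bq\Big).
\end{equation}
Take $\nu$ proportional to $e^{X/(Kd)}\mu$. The equality case of \eqref{eq:var}
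gives the first inequality of the theorem.

For the second, let $U'$ be the class other than $U$, and condition on $f_{U'}$
under $\mu$. This determines $S=S_{i,U}$. By (I), each $v\in\Gamma(S)$ has a
neighbour of colour $i$ with conditional probability at least $p$. When it does,
(II) shows that every edge from $v$ to $U\setminus S$ is non-ideal. So by
\eqref{eq:t},
\[
\E_\mu[X\mid f_{U'}]\ge p\,d\,t(S).
\]
The conditional Jensen inequality gives
$\E_\mu e^{p\,t(S)/K}\le\E_\mu e^{X/(Kd)}\le e^{M/d}$.
\end{proof}

\section{Phases and slow mixing}

Since $\delta\le1$ and $M\ge d$, the hypothesis $\delta\ge C/d$ implies
\begin{equation}\label{eq:large}
M\ge\delta M\ge CM/d\ge C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(a)]
Put $\alpha=\xi/(2q)$. Consider the following bad events, where $i$ ranges over
the colours and $U$ over the two classes.
\begin{enumerate}
\item $X\ge dM/2$. By Theorem~\ref{thm:moment} and Markov's inequality, this has
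probability at most $\exp(M/d-M/(2K))$.
\item $\alpha M<|S_{i,U}|<(1-\alpha)M$. This forces
$t(S_{i,U})\ge\alpha\delta M$. By Theorem~\ref{thm:moment}, it has probability
at most $\exp(M/d-p\alpha\delta M/K)$.
\item $\big||f^{-1}(i)\cap U|-\sum_{u\in U}\lambda_{L(u)}(i)\big|>\alpha M$. By
(I) and Hoeffding's inequality, this has probability at most
$2\exp(-2\alpha^2M)$.
\end{enumerate}
Let $c_1=\min\{p\alpha/K,\,2\alpha^2\}$. The union of the bad events has
probability at most $7q\exp(M/d-c_1\delta M)$. By \eqref{eq:large}, this is at
most $\exp(-c_1\delta M/2)$ once $C\ge2(1+\log 7q)/c_1$.

Suppose that no bad event occurs, and put
\[
A=\{i:|S_{i,\cE}|\ge(1-\alpha)M\},\qquad
B=\{i:|S_{i,\cO}|\ge(1-\alpha)M\}.
\]
Then $L(u)=A$ for all but at most $q\alpha M\le M/4$ vertices $u\in\cE$.
Likewise $L(v)=B$ for all but at most $q\alpha M$ vertices $v\in\cO$. So at
least $dM/2$ edges have lists $(A,B)$. Since $X<dM/2$, one of them is ideal, and
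hence $(A,B)$ is dominant.

Finally, the frequency of any colour $i$ on $\cE$ differs from $\lambda_A(i)$ by
at most $\alpha+q\alpha\le\xi$. The same holds on $\cO$ with $\lambda_B$. Thus
$f\in\Phi_\xi(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(b)]
We use the standard bottleneck argument, as in \cite{DFJ,G}. Take
$\xi=(\rho_H-\rho)/(2q)$. For $f\in\Phi_\xi(A,B)$, the empirical colour
distributions on $\cE$ and $\cO$ are within total variation distance $q\xi/2$ of
$\lambda_A$ and $\lambda_B$. Two colourings of an $M$-element set differ in at
least $M$ times the distance between their empirical distributions. So members
of distinct phases differ in at least $N(\rho_H-q\xi)>\rho N$ vertices. Hence
the phases are disjoint, and a $\rho$-local chain can leave a phase only by
entering $\Phi^0_\xi$.

Let $\pi=\mu(\,\cdot\mid\Omega)$. For one of the two patterns in the hypothesis,
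say $(A,B)$, the set $\Psi=\Omega\cap\Phi_\xi(A,B)$ has $\pi(\Psi)\le1/2$. By
\eqref{eq:Z}, the pure homomorphisms for $(A,B)$ have measure
$\eta^M/Z\ge e^{-qM/d}$. Conditioned on being pure, the colours are independent,
with laws $\lambda_A$ on $\cE$ and $\lambda_B$ on $\cO$. Hoeffding's inequality
and \eqref{eq:large} give, for large $C$,
\[
\mu(\Psi)\ge\big(1-4qe^{-2\xi^2M}\big)e^{-qM/d}\ge\tfrac12e^{-qM/d}.
\]

Start the chain from $\pi(\,\cdot\mid\Psi)$. At every time its law is pointwise
at most $\pi/\pi(\Psi)$. So the probability that it leaves $\Psi$ within $s$
steps is at most
\[
s\,\frac{\mu(\Phi^0_\xi)}{\mu(\Psi)}\le2s\exp(qM/d-c\delta N),
\]
where $c$ is the constant from part (a). While this is at most $1/8$, the law of
the chain is at distance at least $7/8-1/2>1/e$ from $\pi$. By convexity, the
same is true for some deterministic starting state. Therefore
\[
\tau\ge\tfrac1{16}\exp(c\delta N-qM/d)\ge\exp(c\delta N/2),
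\]
where the last step uses \eqref{eq:large} with $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
For $H=K_q$ with uniform weights, the dominant patterns are the pairs
$(A,[q]\setminus A)$ with $|A|\in\{\lfloor q/2\rfloor,\lceil q/2\rceil\}$. For
any two distinct such patterns, some colour changes sides. On each class, that
colour has probability $0$ in one pattern and at least $1/\lceil q/2\rceil$ in
the other. So $\rho_H\ge1/\lceil q/2\rceil$, and we apply
Theorem~\ref{thm:hom}(b) with $\Omega=\Hom(G,K_q)$.
\end{proof}

\begin{remark}
For $K_q$ we may take $p=1/q$ and $\gamma=4/q^2$, so \eqref{eq:K} gives
$K=O(q^6\log^2q)$. For $\rho=1/q$, the proofs above then give $C$ and $1/c$
polynomial in $q$. Thus $q$ may grow as a small power of $\delta d$.
\end{remark}

\section{Two facts about expansion}

For a subset $S$ of a class $U$, let $[S]=\{u\in U:\Gamma(u)\subseteq\Gamma(S)\}$.
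Galvin's expansion parameter is
\[
\delta_0=\min\Big\{\frac{|\Gamma(S)|-|[S]|}{|\Gamma(S)|}:\
S\ne\emptyset\text{ lies in one class},\ |[S]|\le M/2\Big\}.
\]

\begin{lemma}\label{lem:compare}
Whenever $\delta_0$ is defined, $\delta_0\le\delta\le2\delta_0$.
\end{lemma}

\begin{proof}
Let $S\subseteq U$ be nonempty, and note that $t(S)=t([S])+|[S]|-|S|$. If
$|[S]|\le M/2$, then $t(S)\ge\delta_0|\Gamma(S)|\ge\delta_0|S|$.

Otherwise, let $W$ be the complement of $\Gamma(S)$ in the other class. Then
$\Gamma(W)=U\setminus[S]$, $[W]=W$ and $|W|\le M-|[S]|<M/2$. Hence
$t([S])=t(W)\ge\delta_0(M-|[S]|)$, which also holds trivially if $W$ is empty.
As $\delta_0\le1$, we get $t(S)\ge\delta_0(M-|S|)$. This proves
$\delta\ge\delta_0$.

Conversely, if $|[S]|\le M/2$, then $t([S])\ge\delta|[S]|$. So
$t([S])/|\Gamma(S)|\ge\delta/(1+\delta)\ge\delta/2$.
\end{proof}

Corollary~\ref{cor:torus} follows from Theorem~\ref{thm:hom}(b), the bound
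\eqref{eq:cube} and the next lemma.

\begin{lemma}
For even $m\ge4$ and $n\ge2$, we have
$\delta(\Z_m^n)\ge\frac12\sin^2(\pi/m)\,\delta(Q_n)$.
\end{lemma}

\begin{proof}
Let $S$ lie in one class, and put $a=|S|/M$. For $x\in\Z_m^n$, the set
$B_x=x+\{0,1\}^n$ induces a copy of $Q_n$. With $a_x=|S\cap B_x|/2^{n-1}$,
\[
|\Gamma(S)\cap B_x|-|S\cap B_x|\ge\delta(Q_n)2^{n-1}a_x(1-a_x).
\]
Averaging over a uniform $x$ gives $t(S)\ge\delta(Q_n)M(a-\E a_x^2)$.

Let $\hat S(k)=\E_x\one_S(x)e^{-2\pi\mathrm i\,k\cdot x/m}$ and
$k^*=(m/2,\dots,m/2)$. Since $S$ lies in one class,
$|\hat S(k+k^*)|=|\hat S(k)|$. By Parseval's identity,
\[
\E a_x^2=4\sum_k|\hat S(k)|^2\prod_j\cos^2\frac{\pi k_j}{m}
=2\sum_k|\hat S(k)|^2w(k),
\]
where $w(k)=\prod_j\cos^2(\pi k_j/m)+\prod_j\sin^2(\pi k_j/m)$.

Let $k\notin\{0,k^*\}$. If some $k_j\notin\{0,m/2\}$, then
\[
w(k)\le\max\{\cos^2(\pi k_j/m),\sin^2(\pi k_j/m)\}\le\cos^2(\pi/m),
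\]
and otherwise $w(k)=0$. Now $2\sum_k|\hat S(k)|^2=a$, and the terms $k=0$ and
$k=k^*$ together contribute $a^2$. Thus $\E a_x^2\le a^2+\cos^2(\pi/m)(a-a^2)$,
and so
\[
t(S)\ge\delta(Q_n)\sin^2(\pi/m)\,Ma(1-a).
\]
Finally, $a(1-a)\ge\frac12\min\{a,1-a\}$.
\end{proof}

\section{The hypercube: proof of Theorem~\ref{thm:sharp}(a)}

The lower bound follows from Theorem~\ref{thm:col} and \eqref{eq:cube}. For the
upper bound, we pass to a monotone chain on height functions. Monotonicity
reduces the problem to moving a flat surface by one level, which we do by
sweeping across the cube. Moving one level at a time is inspired by work on the
solid-on-solid model \cite{CLMST}, and the sweep by cut-width bounds such as
those in \cite{BKMP}. The use of an increasing eigenfunction follows
\cite{Nacu}.

Let $G=Q_d$, let $\cE$ be the set of vertices of even Hamming weight, and let
$\cC$ be the set of proper $3$-colourings, with colours taken modulo $3$.

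\paragraph{Step 1: height functions.}
Put $r=d+5$. Let $\cF$ be the set of functions $g:V\to\{0,\dots,r\}$ that are
even on $\cE$ and satisfy $|g(u)-g(v)|=1$ on every edge.

Every $\chi\in\cC$ is the reduction modulo $3$ of an integer function that
changes by $\pm1$ along each edge. This is due to Randall; see the proof of
\cite[Corollary 1.5]{G}. Such a lift is determined by its value at one vertex.
By adding a multiple of $3$, we can make it even on $\cE$ with minimum in
$\{0,\dots,5\}$. It then lies in $\cF$, since $Q_d$ has diameter $d$. So every
colouring has between $1$ and $r+1$ lifts in $\cF$. By \eqref{eq:Z} for $K_3$,
\begin{equation}\label{eq:F}
|\cF|\le(r+1)|\cC|\le(r+1)2^Me^{3M/d}.
\end{equation}

Define a chain $P$ on $\cF$ as follows. Choose a uniform vertex $v$, and replace
$g(v)$ by the largest or the smallest value that keeps $g$ in $\cF$, with
probability $1/2$ each. There are at most two admissible values, so this is the
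heat-bath chain for the uniform measure. In particular, $P$ is symmetric and
positive semidefinite. Write $g\sim g'$ if $g$ and $g'$ differ at exactly one
vertex; then $P(g,g')=1/(2N)$.

The largest and smallest admissible values are nondecreasing in the neighbouring
heights, so each update preserves the pointwise order on $\cF$. This order has a
maximum $g^+$, with values $r-1$ and $r$, and a minimum $g^-$, with values $0$
and $1$.

Let $1-\theta$ be the largest eigenvalue of $P$ on functions of mean zero. We
shall prove that
\begin{equation}\label{eq:gap}
\theta\ge\exp(-O(N/\sqrt d)).
\end{equation}
We may assume that $\theta<1/(4N^2)$.

\paragraph{Step 2: an increasing eigenfunction.}
Increasing functions span all functions on $\cF$. So some increasing $F$ of mean
zero has a nonzero projection $\varphi$ onto the eigenspace of $1-\theta$. Since
$P$ is positive semidefinite, $(1-\theta)^{-s}P^sF\to\varphi$ as $s\to\infty$.
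Since $P$ preserves increasing functions, $\varphi$ is increasing.

Normalise so that $\varphi(g^+)-\varphi(g^-)=1$. As $\varphi$ has mean zero,
$|\varphi|\le1$. Summing over unordered pairs,
\begin{equation}\label{eq:dir}
\sum_{g\sim g'}(\varphi(g)-\varphi(g'))^2=2N\theta\sum_g\varphi(g)^2\le2N\theta|\cF|.
\end{equation}

\paragraph{Step 3: reduction to flat surfaces.}
For $1\le j\le r-1$, consider the $2^M$ functions in $\cF$ that equal $j$ on the
whole class with the parity of $j$. Let $m_j$ be the mean of $\varphi$ over
these functions.

Run $P$ from $g^+$ for $s=N^2$ steps. Run a second process from $g^+$ with the
same updates, except that it ignores those in the class with the parity of
$r-1$. The second process stays above the first, because it keeps that class at
its largest possible height. Once every vertex of the other class has been
updated, the second process is uniform on the functions defining $m_{r-1}$. The
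probability that this has not happened by time $s$ is at most
$M(1-1/N)^s\le Me^{-N}$. Hence
\[
(1-\theta)^s\varphi(g^+)=P^s\varphi(g^+)\le m_{r-1}+Me^{-N}.
\]
In the same way, $(1-\theta)^s\varphi(g^-)\ge m_1-Me^{-N}$. Subtracting,
\[
m_{r-1}-m_1\ge(1-\theta)^s-Ne^{-N}\ge\tfrac12 .
\]
So we can fix $j\in\{1,\dots,r-2\}$ with $m_{j+1}-m_j\ge1/(2r)$.

\paragraph{Step 4: the sweep.}
Let $g_\emptyset\in\cF$ be the function with values $j$ and $j+1$. For an
independent set $I$, obtain $g_I$ from $g_\emptyset$ by changing $j$ to $j+2$,
and $j+1$ to $j-1$, at the vertices of $I$. Since $I$ is independent,
$g_I\in\cF$. For an independent set $J$, put
\[
\psi(J)=2^{-|J|}\sum_{I\subseteq J}\varphi(g_I).
\]
Then $\psi(\cE)$ and $\psi(\cO)$ equal $m_j$ and $m_{j+1}$ in some order.

Let $w=\binom{d}{\lfloor d/2\rfloor}=O(N/\sqrt d)$. For $-1\le k\le d+1$, let
$J_k$ consist of the odd vertices of weight less than $k$ and the even vertices
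of weight greater than $k$. These sets are independent, with $J_{-1}=\cE$ and
$J_{d+1}=\cO$. The identity
$\sum_{i\le k}(-1)^i\binom di=(-1)^k\binom{d-1}k$ shows that $|J_k|\ge M-2w$.

Pass from $J_k$ to $J_{k+1}$ by deleting the even vertices of weight $k+1$ one
at a time, and then adding the odd vertices of weight $k$ one at a time. This
leads from $\cE$ to $\cO$ in $N$ single-vertex steps, through independent sets
of size at least $M-3w$. At one of these steps, say between $J$ and
$J\cup\{v\}$, the value of $\psi$ changes by at least $1/(2rN)$. Now
\[
\psi(J\cup\{v\})-\psi(J)
=\tfrac12\,2^{-|J|}\sum_{I\subseteq J}\big(\varphi(g_{I\cup\{v\}})-\varphi(g_I)\big).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:dir} and \eqref{eq:F},
\[
\frac1{(2rN)^2}\le2^{3w-M}\cdot2N\theta|\cF|\le2N(r+1)\,2^{3w}e^{3M/d}\,\theta .
\]
This proves \eqref{eq:gap}.

\paragraph{Step 5: back to colourings.}
Let $F$ be a function on $\cC$ with mean zero. Put $\tilde F(g)=F(g\bmod3)$, and
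let $a$ be the mean of $\tilde F$ on $\cF$. Every colouring has a lift, and each
pair $\chi\sim\chi'$ is the image of at most $r+1$ pairs $g\sim g'$. Therefore
\begin{align*}
\sum_\chi F(\chi)^2\le\sum_\chi(F(\chi)-a)^2
&\le\sum_g(\tilde F(g)-a)^2
\le\frac1{2N\theta}\sum_{g\sim g'}(\tilde F(g)-\tilde F(g'))^2\\
&\le\frac{r+1}{2N\theta}\sum_{\chi\sim\chi'}(F(\chi)-F(\chi'))^2 .
\end{align*}
Glauber dynamics moves from $\chi$ to each $\chi'\sim\chi$ with probability
$1/(3N)$. So its spectral gap is at least $\theta'=2\theta/(3(r+1))$. Its
holding probability is at least $2/3$, so its eigenvalues are nonnegative. The
standard spectral bound \cite[Chapter 12]{LP} gives
\[
\tau\le1+\frac{\log(e|\cC|)}{\theta'}=\exp(O(N/\sqrt d)).
\]
This completes the proof of Theorem~\ref{thm:sharp}(a).\qed

\section{Sharpness of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
\emph{The graph.}
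There are arbitrarily large simple $4$-regular graphs whose edge Cheeger
constant is at least an absolute constant $\beta_0>0$ (see \cite{HLW}). Take
one, on $n$ vertices, and call its vertices \emph{hubs}. Orient it along an
Euler tour, and subdivide each arc with six new vertices. Call the resulting
digraph $\Lambda$. Each of its $13n$ vertices has equal in-degree and
out-degree.

Let $W\subseteq V(\Lambda)$ have $z$ boundary edges, and let $W_0$ be its set of
hubs. Then $\min\{|W_0|,n-|W_0|\}\le z/\beta_0$. A subdivided arc that meets $W$
has an end in $W_0$ or contains a boundary edge, so $|W|\le25|W_0|+6z$. The same
holds for the complement of $W$. Exactly $z/2$ arcs leave $W$. So there is an
absolute constant $0<\beta\le1$ such that at least $\beta\min\{|W|,13n-|W|\}$
arcs leave $W$.

Replace each vertex $x$ of $\Lambda$ by a \emph{block}: a copy of $K_{d,d}$ with
a matching of size $\operatorname{outdeg}(x)$ removed. Call the even ends of the
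removed edges \emph{exits} and the odd ends \emph{entrances}. For each arc $xy$,
join an exit of $x$ to an entrance of $y$, using each exit and entrance once.
The resulting graph $G$ is simple, bipartite and $d$-regular, with $N=26dn$.

\emph{Expansion.}
Let $S\subseteq\cE$; the case $S\subseteq\cO$ follows by reversing the arcs.
Call a block \emph{full} if $S$ contains all its even vertices, \emph{empty} if
$S$ contains none of them, and \emph{mixed} otherwise. Let $n_f$, $n_e$ and
$n_m$ be the numbers of blocks of these types.

A mixed block contains at least $d-2$ edges between $\Gamma(S)$ and
$\cE\setminus S$, since any two of its even vertices have at least $d-2$ common
neighbours in it. An empty block that receives an arc from a full block contains
at least $d-1$ such edges, at the corresponding entrance. At least
$\frac\beta2\min\{n_f,n_e\}$ blocks that are not full receive an arc from a full
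block. By \eqref{eq:t},
\[
t(S)\ge\frac{d-2}{d}\max\Big\{n_m,\ \frac\beta2\min\{n_f,n_e\}\Big\}
\ge\frac\beta{12}\big(n_m+\min\{n_f,n_e\}\big).
\]
Since $\min\{|S|,M-|S|\}\le d(n_m+\min\{n_f,n_e\})$, we get
$\delta\ge\beta/(12d)$.

\emph{The chain.}
Call the six blocks inside a subdivided arc a \emph{link}. At each step, choose
a uniform hub. Resample the colours of its block and of its four links,
uniformly among the proper extensions of all other colours. This recolours at
most $50d$ vertices and preserves the uniform distribution.

Let $J$ be the $q\times q$ all-ones matrix, and put $Q=J-I$. Let $B_{ij}$ count
the proper colourings of a single block of a link with entrance colour $i$ and
exit colour $j$. If the two hub vertices attached to a link have colours $i$ and
$j$, then the link has $(Q(BQ)^6)_{ij}$ colourings.

By the symmetry between colours, $B$ is a linear combination of $I$ and $J$. On
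vectors with sum zero, $B$ therefore acts as a scalar, of modulus at most its
row sum. On the same vectors $Q$ acts as $-1$, while its row sum is $q-1$. So
$Q(BQ)^6$ is proportional to $J+\zeta(qI-J)$ for some $|\zeta|\le(q-1)^{-7}$.
Every entry of this last matrix lies in $[63/64,65/64]$.

It follows that the new colouring of the chosen hub has a law that depends only
on the four neighbouring hubs. This law has density at least $(63/65)^4>7/8$
with respect to the uniform distribution on proper colourings of the hub's
block. Any two such laws are therefore within total variation distance $1/8$.

Couple two copies of the chain as follows. Choose the same hub, couple its new
colourings optimally, and colour an updated link identically whenever the copies
agree on both of its hubs. If the copies disagree on $k$ hubs, the expected
number of disagreeing hubs after one step is at most
\[
k-\frac kn+\frac{4k}{n}\cdot\frac18=\Big(1-\frac1{2n}\Big)k .
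\]
So after $O(n\log n)$ steps all hubs agree with probability at least $0.9$, and
they then continue to agree. After $O(n\log n)$ further steps, every link has
been resampled with probability at least $0.9$. If both events occur, the copies
coincide. Hence $\tau=O(n\log n)=O(N\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Propose a uniformly random proper $3$-colouring, and accept it if it differs
from the current colouring in at most $\rho N$ vertices. This chain is
$\rho$-local. It is symmetric, so the uniform distribution $\pi$ is stationary.

Every proper $3$-colouring of $K_{d,d}$ is pure for one of the six dominant
patterns, and each pattern has $2^d$ pure colourings. Two pure colourings of the
same pattern differ in at most $N/2$ vertices.

Call a pure colouring of a pattern \emph{typical} if each colour on its
two-colour side is used at most $\rho d$ times. As $\rho>1/2$, for large $d$ the
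typical colourings of each pattern have $\pi$-measure at least $1/12$.

Call two patterns neighbours if they differ by moving one colour to the other
side. This arranges the six patterns in a cycle. Typical colourings of
neighbouring patterns differ only where one of them uses the moved colour, and
so in at most $2\rho d=\rho N$ vertices.

The cycle has diameter $3$. So the chain can pass from any colouring $x$ to any
colouring $y$ through arbitrary typical colourings of four prescribed patterns,
in which consecutive patterns are equal or neighbours. Hence
$P^5(x,y)\ge12^{-4}\pi(y)$ for all $x$ and $y$, which implies $\tau=O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres, Glauber dynamics on
trees and hyperbolic graphs, \emph{Probab. Theory Related Fields} 131 (2005),
311--340.

\bibitem{CLMST} P. Caputo, E. Lubetzky, F. Martinelli, A. Sly and
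F. L. Toninelli, Dynamics of $(2+1)$-dimensional SOS surfaces above a wall: slow
mixing induced by entropic repulsion, \emph{Ann. Probab.} 42 (2014), 1516--1589.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some
intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory
Ser. A} 43 (1986), 23--37.

\bibitem{DFJ} M. Dyer, A. Frieze and M. Jerrum, On counting independent sets in
sparse graphs, \emph{SIAM J. Comput.} 31 (2002), 1527--1541.

\bibitem{EG} J. Engbers and D. Galvin, $H$-coloring tori, \emph{J. Combin.
Theory Ser. B} 102 (2012), 1110--1133; arXiv:1101.0840.

\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some
probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{G} D. Galvin, Sampling $3$-colourings of regular bipartite graphs,
\emph{Electron. J. Probab.} 12 (2007), 481--497; arXiv:1206.3202.

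\bibitem{GKRS} D. Galvin, J. Kahn, D. Randall and G. B. Sorkin, Phase
coexistence and torpid mixing in the $3$-coloring model on $\Z^d$, \emph{SIAM J.
Discrete Math.} 29 (2015), 1223--1244.

\bibitem{GR} D. Galvin and D. Randall, Torpid mixing of local Markov chains on
$3$-colorings of the discrete torus, \emph{Proc. SODA 2007}, 376--384.

\bibitem{GThom} D. Galvin and P. Tetali, On weighted graph homomorphisms,
\emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 63 (2004), 97--104.

\bibitem{GTslow} D. Galvin and P. Tetali, Slow mixing of Glauber dynamics for
the hard-core model on regular bipartite graphs, \emph{Random Structures
Algorithms} 28 (2006), 427--443.

\bibitem{HP} D. Hadas and R. Peled, On the critical fugacity of the hard-core
model on regular bipartite graphs, arXiv:2603.27144 (2026).

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their
applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

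\bibitem{JK} M. Jenssen and P. Keevash, Homomorphisms from the torus,
\emph{Adv. Math.} 430 (2023); arXiv:2009.08315.

\bibitem{JMP} M. Jenssen, A. Malekshahian and J. Park, A refined graph container
lemma and applications to the hard-core model on bipartite expanders,
arXiv:2411.03393.

\bibitem{Kahn} J. Kahn, An entropy approach to the hard-core model on bipartite
graphs, \emph{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{KS} A. Korshunov and A. Sapozhenko, The number of binary codes with
distance $2$, \emph{Problemy Kibernet.} 40 (1983), 111--130.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times},
second edition, Amer. Math. Soc., 2017.

\bibitem{LV} T. \L uczak and E. Vigoda, Torpid mixing of the
Wang--Swendsen--Koteck\'y algorithm for sampling colorings, \emph{J. Discrete
Algorithms} 3 (2005), 92--100.

\bibitem{Nacu} \c S. Nacu, Glauber dynamics on the cycle is monotone,
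\emph{Probab. Theory Related Fields} 127 (2003), 177--185.

\bibitem{Park} J. Park, Note on the number of balanced independent sets in the
Hamming cube, \emph{Electron. J. Combin.} 29 (2022); arXiv:2103.11198.

\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem,
\emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\end{thebibliography}
\end{document}
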